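\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SH}{{\bf H}}

\begin{document}
\title{A short proof of synchronization for nonlinear Schr\"odinger
systems with attractive forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Byeon, Heo and Wang on
cubic Schr\"odinger systems with equal frequencies and attractive forces: when
the interaction matrix has exactly one positive eigenvalue, the components of
every positive vector solution are proportional. We average Picone's inequality
with weights that depend only on the matrix, and the resulting integrand has a
sign at each point. This removes the Perron--Frobenius theorem and the spectral
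analysis of an auxiliary matrix from the original proof. We also derive their
results on the Morse index and the linearized kernel of synchronized solutions
from a single identity.
\end{abstract}

\tableofcontents

\section{Introduction}
We are concerned with positive solutions of the system
\begin{equation}\label{sys}
-\Delta u_i+\lambda u_i=\sum_{j=1}^n a_{ij}u_iu_j^2\quad\text{in }\Omega,
\qquad u_i\in H,\quad i=1,\cdots,n,
\end{equation}
where $\lambda>0$, $N\le3$ and $\Omega\subset\R^N$ is any domain. The space $H$
is $H_0^1(\Omega)$, or its radial subspace when $\Omega=\R^N$, and $\SH=H^n$.
Unless we say otherwise, the interaction matrix $A=(a_{ij})$ is symmetric with
nonnegative entries. In models of multi-species Bose--Einstein condensates this
means that all forces are attractive. Weak solutions of \eqref{sys} are smooth
inside $\Omega$ by elliptic regularity, and they are the critical points of
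\[
I(\vec u)=\frac12\sum_{i=1}^n\|u_i\|^2
-\frac14\sum_{i,j=1}^n a_{ij}\int_\Omega u_i^2u_j^2\,dx,
\qquad \|u\|^2=\int_\Omega|\nabla u|^2+\lambda u^2\,dx.
\]
We call a solution $\vec u$ a positive vector solution when all its components
are positive in $\Omega$. It is synchronized when $\vec u=\vec cU$ for a
constant vector $\vec c$ and a positive solution $U$ of
\begin{equation}\label{scalar}
-\Delta U+\lambda U=U^3\quad\text{in }\Omega,\qquad U\in H.
\end{equation}
Substitution shows that $\vec cU$ is a positive vector solution exactly when
\begin{equation}\label{alg}
c_i>0\quad\text{and}\quad\sum_{j=1}^n a_{ij}c_j^2=1,\qquad i=1,\cdots,n.
\end{equation}

Ground states of \eqref{sys} have been studied by many authors since the work
of Lin and Wei \cite{LW}; see in particular \cite{Corr,S}. Less is known about
arbitrary positive vector solutions. For $n=2$, synchronization is due to Wei
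and Yao \cite{WY} when $a_{12}>\max\{a_{11},a_{22}\}$, and to Chen, Liu, Wei
and Yang \cite{CLWY} when $0<a_{12}<\min\{a_{11},a_{22}\}$ and $\Omega=\R^2$ or
$\R^3$. Some cases with $n=3$ were treated in \cite{BKS}. Recently Byeon, Heo
and Wang \cite{BHW} obtained a criterion valid for all $n$ and all domains.

Our main objective is a simpler proof of that criterion. A second, independent
objective is to shorten the computation of the Morse index in \cite{BHW}. The
bifurcation, variational and nonsynchronization results of that paper are not
considered here.

\vskip .1in
\noindent{\bf Synchronization of positive vector solutions.}
In Section 2 we prove the following result, which is \cite[Theorem 5.1]{BHW}.

\smallskip
\noindent{\bf Theorem \ref{SYN}.} {\it If $A$ has exactly one positive
eigenvalue, counted with multiplicity, then every positive vector solution of
\eqref{sys} is synchronized.}
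\smallskip

The statement in \cite{BHW} also assumes that no row of $A$ vanishes, which is
automatic when a positive vector solution exists. The proof there, the only
earlier one we know, compares each pair of components by Picone's identity. It
then introduces the Gram matrix $G=(\int_\Omega u_i^2u_j^2\,dx)$ of the
solution and bounds the trace of $AG$ from both sides. The lower bound uses a
Perron--Frobenius eigenvector of $AG$. The upper bound compares the spectrum of
$AG$ with that of $G^{1/2}AG^{1/2}$, and the inertia of the latter with that
of $A$.

We keep from \cite{BHW} the comparison of pairs of components, and replace
everything after it by the pointwise inequality
\[
\vec q\cdot A\vec q\le\vec p\cdot A\vec q,
\qquad \vec q=\frac{(u_1^2,\cdots,u_n^2)}{u_1^2+\cdots+u_n^2},
\]
where $\vec p$ maximizes the quadratic form of $A$ on the unit simplex. As only
one half of Picone's identity is needed, we also avoid the assertion
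$u_i^2/u_j\in H$ used in \cite{BHW}.

The two lemmas behind this argument are classical in substance, and we prove
both. Lemma \ref{simplex} is a form of the reverse Cauchy--Schwarz inequality
(see \cite[Lemma 2.9]{SvH}). In the language of evolutionary games it says that
$\vec p$ is a globally neutrally stable state \cite{HS}, and the link between
maxima on the simplex and a single positive eigenvalue is familiar from
population genetics \cite{K}. Lemma \ref{picone} is Picone's inequality (see
\cite{AH}). The vector $\vec p$ itself appears in \cite{BHW}, where it serves
to construct nonsynchronized solutions, and a related finite-dimensional
problem describes the ground states in \cite{Corr}. Our contribution is to use
$\vec p$ as the weight in Picone's inequality.

\vskip .1in
\noindent{\bf Morse index of synchronized solutions.}
Section 3 gives the following result of \cite[Theorem 2.3]{BHW}, together with
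a description of the linearized kernel.

\smallskip
\noindent{\bf Theorem \ref{MORSE}.} {\it Let $U$ be a least energy positive
solution of \eqref{scalar} and let $\vec c$ satisfy \eqref{alg}. Then $\vec cU$
has Morse index equal to the number of positive eigenvalues of $A$, and it is
nondegenerate precisely when $U$ is nondegenerate and $\det A\ne0$.}
\smallskip

The proof in \cite{BHW}, which builds on \cite{BKS}, diagonalizes the matrix of
the linearized system and locates its spectrum by a lemma of Perron--Frobenius
type. We complete a square instead, as one does for the Laplacian of a weighted
graph.

\vskip .1in
We write $\langle\cdot,\cdot\rangle$ for the inner product associated with
$\|\cdot\|$, and $\vec\gamma\oslash\vec c=(\gamma_1/c_1,\cdots,\gamma_n/c_n)$.
Eigenvalues are always counted with multiplicity.

\section{Synchronization of positive vector solutions}
Let $\Sigma=\{\vec q\in\R^n\ |\ q_i\ge0,\ q_1+\cdots+q_n=1\}$. We begin with
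two lemmas.

\begin{lemma}\label{simplex}
Suppose that $A$ has exactly one positive eigenvalue, and let $\vec p$ be a
maximum point of $\vec q\mapsto\vec q\cdot A\vec q$ on $\Sigma$. Then
\begin{equation}\label{key}
\vec q\cdot A\vec q\le\vec p\cdot A\vec q\qquad\text{for all }\vec q\in\Sigma.
\end{equation}
\end{lemma}
\begin{proof}
If \eqref{key} fails at $\vec q$, then
$0\le\vec p\cdot A\vec q<\vec q\cdot A\vec q\le\vec p\cdot A\vec p$. Hence
$(\vec p\cdot A\vec q)^2<(\vec p\cdot A\vec p)(\vec q\cdot A\vec q)$, and the
quadratic form of $A$ is positive definite on the plane spanned by $\vec p$ and
$\vec q$. This is impossible with only one positive eigenvalue.
\end{proof}

\begin{lemma}\label{picone}
Let $w\in C^2(\Omega)$ be positive and satisfy $-\Delta w+\lambda w=Vw$ with
$V\in L^2(\Omega)$. Then, for all $\phi\in H^1_0(\Omega)$,
\[
\int_\Omega w^2\Big|\nabla\frac{\phi}{w}\Big|^2dx
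\le\|\phi\|^2-\int_\Omega V\phi^2\,dx.
\]
\end{lemma}
\begin{proof}
For $\phi\in C_c^\infty(\Omega)$, we test the equation with $\phi^2/w$ and
obtain equality, since
\[
w^2\Big|\nabla\frac{\phi}{w}\Big|^2
=\Big|\nabla\phi-\frac{\phi}{w}\nabla w\Big|^2
=|\nabla\phi|^2-\nabla w\cdot\nabla\frac{\phi^2}{w}.
\]
In general, take $\phi_k\in C_c^\infty(\Omega)$ tending to $\phi$ in
$H^1_0(\Omega)$, with $(\phi_k,\nabla\phi_k)\to(\phi,\nabla\phi)$ almost
everywhere. The right side of the inequality converges because $H_0^1(\Omega)$
embeds in $L^4(\Omega)$, and Fatou's lemma applies to the left side.
\end{proof}

\begin{thm}\label{SYN}
Let $A$ be a symmetric matrix with nonnegative entries and exactly one positive
eigenvalue. Then every positive vector solution $\vec u$ of \eqref{sys} is
synchronized.
\end{thm}
\begin{proof}
Write $(u_1^2,\cdots,u_n^2)=\rho\,\vec q$ with $\rho=\sum_iu_i^2$ and
$\vec q(x)\in\Sigma$. The $i$-th equation reads
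$-\Delta u_i+\lambda u_i=V_iu_i$, where $V_i=\rho\,(A\vec q)_i\in L^2(\Omega)$.
In particular $\|u_i\|^2=\int_\Omega V_iu_i^2\,dx$. We apply Lemma \ref{picone}
with $w=u_j$ and $\phi=u_i$, multiply by $p_j$ and sum. By Lemma \ref{simplex},
\begin{align*}
\sum_{i,j=1}^np_j\int_\Omega u_j^2\Big|\nabla\frac{u_i}{u_j}\Big|^2dx
&\le\sum_{i,j=1}^np_j\int_\Omega(V_i-V_j)u_i^2\,dx\\
&=\int_\Omega\rho^2\big(\vec q\cdot A\vec q-\vec p\cdot A\vec q\big)\,dx\le0.
\end{align*}
Fix $j$ with $p_j>0$. Since $\Omega$ is connected, $u_i/u_j$ is constant for
every $i$. Thus $V_j=\kappa u_j^2$ for a constant $\kappa$, which is positive
because $\kappa\int_\Omega u_j^4\,dx=\|u_j\|^2$. Then $U=\sqrt\kappa\,u_j$
solves \eqref{scalar}, and each $u_i$ is a constant multiple of $U$.
\end{proof}

The nonexistence and uniqueness statements of \cite{BHW} follow at once.

\begin{cor}
Under the assumptions of Theorem \ref{SYN}, the positive vector solutions of
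\eqref{sys} are the functions $\vec cU$, where $\vec c$ satisfies \eqref{alg}
and $U$ is a positive solution of \eqref{scalar}. So there is none if
\eqref{alg} has no solution, and there is exactly one if both $\vec c$ and $U$
exist and are unique.
\end{cor}

\begin{remark}\rm
The proof of Theorem \ref{SYN} uses only that \eqref{key} holds for some
$\vec p\in\Sigma$, so it also covers certain systems with repulsive forces. Let
$A$ be symmetric with exactly one positive eigenvalue and entries of any sign,
and suppose that \eqref{alg} has a solution. Put $m=|\vec c|^{-2}$ and
$\vec p=m(c_1^2,\cdots,c_n^2)$, so that $A\vec p=(m,\cdots,m)$. For
$\vec q\in\Sigma$, the vector $\vec y=\vec q-\vec p$ satisfies
$\vec p\cdot A\vec y=0$. As $\vec p\cdot A\vec p=m>0$, the eigenvalue
assumption forces $\vec y\cdot A\vec y\le0$. Hence
$\vec q\cdot A\vec q=m+\vec y\cdot A\vec y\le m=\vec p\cdot A\vec q$, and all
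positive vector solutions are again synchronized.
\end{remark}

\section{Morse index of synchronized solutions}
In this section $A$ may have any number of positive eigenvalues. We fix
$\vec c$ satisfying \eqref{alg} and a least energy positive solution $U$ of
\eqref{scalar}. As in \cite{BHW}, we use only the standard fact that $U$ has
Morse index one. That is, the form
\[
Q(\phi,\psi)=\langle\phi,\psi\rangle-3\int_\Omega U^2\phi\psi\,dx
\]
is negative definite on some line in $H$ and on no plane. Let $Z\subset H$ be
the kernel of $Q$, so that $U$ is nondegenerate when $Z=\{0\}$, and let
$Y=\{\psi\in H\ |\ \langle U,\psi\rangle=0\}$.

Since $\langle U,\phi\rangle=\int_\Omega U^3\phi\,dx$, we have
$Q(U,\phi)=-2\langle U,\phi\rangle$. Thus $Q(U,U)<0$, the space $Y$ is the
$Q$-orthogonal complement of $U$, and $Z\subset Y$. It follows that $Q$ is
nonnegative on $Y$. By the Cauchy--Schwarz inequality for $Q$ on $Y$, an
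element $\psi\in Y$ satisfies $Q(\psi,\psi)=0$ if and only if $\psi\in Z$.

\begin{thm}\label{MORSE}
Let $E$ be the span of the eigenvectors of $A$ with positive eigenvalues, and
let $K=\ker A$.
\begin{itemize}
\item[(i)] The space $W=\{(\vec\gamma\oslash\vec c)U\ |\ \vec\gamma\in E\}$ is
a maximal negative space of $I''(\vec cU)$. Hence the Morse index of $\vec cU$
is $\dim E$.
\item[(ii)] The kernel of $I''(\vec cU)$ is the direct sum of
$\{(\vec\gamma\oslash\vec c)U\ |\ \vec\gamma\in K\}$ and
\[
Z_A=\{\vec\psi\in Z^n\ |\ c_j\psi_i=c_i\psi_j\text{ whenever }a_{ij}>0\}.
\]
The space $Z_A$ contains $\{\vec c\,\psi\ |\ \psi\in Z\}$, with equality if all
$a_{ij}$ are positive. In particular, $\vec cU$ is nondegenerate if and only if
$Z=\{0\}$ and $\det A\neq0$.
\item[(iii)] The set $L$ of all solutions $\vec d$ of \eqref{alg} consists of
the vectors $(\sqrt{c_i^2+\gamma_i})_{i=1}^n$ with $\vec\gamma\in K$ and
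$c_i^2+\gamma_i>0$ for all $i$. It is a connected smooth manifold of dimension
$\dim K$, on which $|\vec d|$ and $I(\vec dU)$ are constant. Every point of
$\overline L\setminus L$ has a zero coordinate.
\end{itemize}
\end{thm}
\begin{proof}
Differentiating $I$ twice and using \eqref{alg}, we get
\[
I''(\vec cU)(\vec\phi,\vec\phi)
=\sum_{i}\Big(\|\phi_i\|^2-\int_\Omega U^2\phi_i^2\,dx\Big)
-2\sum_{i,j}a_{ij}c_ic_j\int_\Omega U^2\phi_i\phi_j\,dx.
\]
Each $\vec\phi\in\SH$ is uniquely of the form
$(\vec\gamma\oslash\vec c)U+\vec\psi$ with $\vec\gamma\in\R^n$ and
$\vec\psi\in Y^n$. When we insert this, the mixed terms vanish, because
$\langle U,\psi_i\rangle=\int_\Omega U^3\psi_i\,dx=0$. By \eqref{alg} and the
symmetry of $A$,
\[
\sum_{i,j}a_{ij}(c_j\psi_i-c_i\psi_j)^2
=2\sum_i\psi_i^2-2\sum_{i,j}a_{ij}c_ic_j\psi_i\psi_j.
\]
Therefore
\begin{equation}\label{square}
\begin{split}
I''(\vec cU)(\vec\phi,\vec\phi)={}&-2\|U\|^2\,\vec\gamma\cdot A\vec\gamma\\
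&+\sum_iQ(\psi_i,\psi_i)
+\sum_{i,j}a_{ij}\int_\Omega U^2(c_j\psi_i-c_i\psi_j)^2\,dx.
\end{split}
\end{equation}
The second line is a nonnegative form on $Y^n$, and its zero set, which is
its kernel, is $Z_A$. So \eqref{square} is negative definite on $W$ and
nonnegative on the complementary subspace $\{\vec\gamma\perp E\}$. This proves
(i). The two lines of \eqref{square} involve separate variables, so the kernel
is the direct sum of their kernels. This proves (ii).

For (iii), a vector $\vec d$ with positive entries solves \eqref{alg} exactly
when $(d_i^2-c_i^2)_{i=1}^n\in K$. Thus $L$ is the image, under the
coordinatewise square root, of the intersection of the affine space
$(c_i^2)_{i=1}^n+K$ with $(0,\infty)^n$. This intersection is convex and
relatively open, and its relative boundary lies in the coordinate hyperplanes.
Finally, $|\vec d|^2=\sum_{i,j}a_{ij}d_i^2c_j^2=|\vec c|^2$ and
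$I(\vec dU)=\frac14|\vec d|^2\|U\|^2$ on $L$.
\end{proof}

\begin{remark}\rm
The semi-vector case \cite[Theorem 2.6]{BHW} reduces to Theorem \ref{MORSE}.
Let $\vec u=(c_1,\cdots,c_m,0,\cdots,0)U$ be a solution with $m<n$ and
$c_1,\cdots,c_m>0$, and put $b_i=\sum_{j\le m}a_{ij}c_j^2$. Then $I''(\vec u)$
is the direct sum of the Hessian of the first $m$ equations and the scalar
forms $\|\phi_i\|^2-b_i\int_\Omega U^2\phi_i^2\,dx$, $i>m$. Consider the
eigenvalue problem $-\Delta\psi+\lambda\psi=\omega U^2\psi$ in $H$. Each $i>m$
adds to the Morse index the number of eigenvalues $\omega<b_i$, and adds to the
kernel the eigenspace for $\omega=b_i$, if there is one.
\end{remark}

\end{document}
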